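\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Area}{Area}

\title[A one-lemma proof of a systolic inequality]{A one-lemma proof of the systolic inequality for 2-complexes of maximal cup-length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borghini proved that a piecewise Riemannian $2$-complex with a nonzero cup product of two mod~$2$ classes of degree one satisfies $\Area\ge\frac12\sys^2$. We give a one-page proof. It applies one point-set lemma about double covers twice, once to each class. It needs no surfaces, duality, smoothing or transversality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected simplicial $2$-complex with a piecewise Riemannian metric. Its systole $\sys(X)$ is the least length of a non-contractible loop.

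\begin{theorem}[Borghini {\cite[Theorem 1.1]{Bo}}]
If $\alpha\cup\beta\ne0$ for some $\alpha,\beta\in H^1(X;\Z_2)$, then
\[
\Area(X)\ge\tfrac12\sys(X)^2 .
\]
\end{theorem}

\subsection*{Earlier proofs}
Borghini represents a $2$-cycle by a closed surface, smooths the pulled-back metric, and quotes Nakamura's refinement \cite{Nak} of a theorem of Guth \cite{Gu}. That theorem is proved with nearly minimal embedded hypersurfaces, Poincar\'e--Lefschetz duality and Gromov's curve factoring lemma.

The simplest earlier proof I know is that of Avvakumov, Balitskiy, Hubard and Karasev \cite[\S4]{ABHK}. It works directly on the complex and in all dimensions, following Papasoglu \cite{Pa} and Nabutovsky \cite{Nab}. In dimension two, one takes a nearly shortest subpolyhedron $Z$ off which $\alpha$ vanishes. One finds a loop in $Z$ detected by $\beta$, centres a ball on that loop, and replaces the part of $Z$ inside the ball by part of the bounding sphere.

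The result of this replacement must again be a subpolyhedron, but a metric sphere need not be one. In this method one therefore approximates the distance function by a piecewise smooth function, applies Sard's theorem simplex by simplex, and controls the resulting errors; see \cite[\S2]{Nab}.

\subsection*{What is new}
Only the proof is new. The comparison of a nearly minimal cut with spheres is Guth's idea, and splitting the sphere in two is Nakamura's. Both are carried over to complexes in \cite{ABHK}, where the Lusternik--Schnirelmann argument replaces duality. Separating sets with no regularity appear, with weaker constants, in \cite{Pa}.

The new observation is that \emph{no loop in $Z$ has to be found}. The splitting of the sphere that is used for $\alpha$ also produces the centre of the ball when it is applied to $\beta$. The reason is that if a sphere meets $Z$ at most once, then one of its two parts misses $Z$. This simplifies the proof in two ways.
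\begin{enumerate}
\item The two halves of the earlier proof, the loop and the surgery, become two uses of one lemma.
\item Nothing is needed about $Z$ except that it is closed and has finite Hausdorff length. The surgery becomes the explicit formula \eqref{swap}, applied to true metric spheres of every radius below $\sys(X)/2$. Subpolyhedra, their regular neighbourhoods, smoothing and Sard's theorem all disappear, with no loss in the constant.
\end{enumerate}
Apart from basic covering space theory, we use only the two textbook facts of Section~2. The earlier direct proof uses them as well.

\section{Two standard facts}

Let $d$ be the path metric of $X$. Write $B(x,r)=\{y:d(x,y)<r\}$ and $S(x,r)=\{y:d(x,y)=r\}$. The \emph{length} $|E|$ of a Borel set $E\subset X$ is its one-dimensional Hausdorff measure.

\subsection*{Lusternik--Schnirelmann}
\emph{If $X=U\cup V$ with $U,V$ open, $\alpha|_U=0$ and $\beta|_V=0$, then $\alpha\cup\beta=0$.} Indeed, $\alpha$ and $\beta$ come from $H^1(X,U;\Z_2)$ and $H^1(X,V;\Z_2)$, so their product comes from $H^2(X,U\cup V;\Z_2)=0$; see \cite[\S3.2]{Ha}.

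\subsection*{Coarea}
\emph{For $x\in X$, $r>0$ and a closed set $Z\subset X$,}
\begin{equation}\label{coarea}
\int_0^r\#\bigl(Z\cap S(x,t)\bigr)\,dt\le|Z\cap B(x,r)|,
\qquad
\int_0^r|S(x,t)|\,dt\le\Area B(x,r).
\end{equation}
Both inequalities use only that $d(x,\cdot)$ is $1$-Lipschitz. The first says that a $1$-Lipschitz map does not increase length, counted with multiplicity. It holds in every compact metric space \cite[2.10.11]{Fe2}. The second is the coarea formula for Lipschitz functions \cite[Theorem 3.1]{Fe1}, summed over the open triangles. The $1$-skeleton contributes nothing, since it has finite length and so meets only countably many of the spheres in positive length.

\section{The proof}

Put $L=\sys(X)$. For $\xi\in\{\alpha,\beta\}$ let $p\colon\widetilde X\to X$ be the connected double cover with $p^*\xi=0$. Give it the lifted path metric, and let $\tau$ be its deck involution.

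A \emph{sheet} is an open set $A\subset\widetilde X$ on which $p$ is injective, that is, one containing no pair $\{y,\tau y\}$. A \emph{$\xi$-cut} is a set of the form $X\setminus p(A)$ with $A$ a sheet. Cuts are closed. For example, $X$ is a cut (take $A=\emptyset$), and so is the $1$-skeleton (choose one lift of each open triangle).

A sheet $A$ projects homeomorphically onto $p(A)$, so $\xi$ vanishes on $p(A)$. By the Lusternik--Schnirelmann fact,
\begin{equation}\label{meet}
\text{every $\alpha$-cut meets every $\beta$-cut.}
\end{equation}

\begin{lemma}
Let $Z$ be a $\xi$-cut, $x\in X$ and $0<r<L/2$. There are disjoint Borel sets $T_0,T_1\subset S(x,r)$ such that $\bigl(Z\setminus B(x,r)\bigr)\cup T_i$ is a $\xi$-cut for both $i=0$ and $i=1$.
\end{lemma}

\begin{proof}
Let $B_i$ and $S_i$, for $i=0,1$, be the open balls and the spheres of radius $r$ about the two lifts of $x$. A path joining these lifts projects to a non-contractible loop, so it has length at least $L>2r$. Hence the closed sets $B_0\cup S_0$ and $B_1\cup S_1$, which $\tau$ interchanges, are disjoint. Paths lift with the same length, so $p(B_i)=B(x,r)$ and $p(S_i)=S(x,r)$.

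Write $Z=X\setminus p(A)$ with $A$ a sheet, and put
\begin{equation}\label{swap}
A_i=\bigl(A\setminus(B_i\cup S_i)\bigr)\cup B_{1-i},
\qquad T_i=p(A\cap S_i).
\end{equation}
The open set $A_i$ is a sheet. Indeed, a pair $\{y,\tau y\}\subset A_i$ cannot lie in $A$, so one of its points lies in $B_{1-i}$. The other then lies in $B_i$, which is disjoint from $A_i$.

Since $p$ is injective on $A$, the sets $T_0,T_1$ are disjoint and $p(A_i)=\bigl(p(A)\setminus T_i\bigr)\cup B(x,r)$. The complement of this set is the required cut $Z_i=\bigl(Z\setminus B(x,r)\bigr)\cup T_i$. Finally, $T_i=Z_i\setminus Z$ is Borel.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $m$ be the infimum of the lengths of $\alpha$-cuts. It is finite because the $1$-skeleton is a cut. Fix $\varepsilon>0$ and an $\alpha$-cut $Z$ with $|Z|\le m+\varepsilon$.

\smallskip
\emph{Step 1 (the Lemma for $\beta$). There is a point $x$ such that every sphere $S(x,r)$ with $0<r<L/2$ contains at least two points of $Z$.}

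Suppose not. By compactness, $X$ is covered by finitely many balls $B(x_k,r_k)$, $1\le k\le N$, with $0<r_k<L/2$, whose spheres each contain at most one point of $Z$. Start with the $\beta$-cut $W_0=X$. Given a $\beta$-cut $W_{k-1}$, apply the Lemma to it and the $k$-th ball. One of the two disjoint sets $T_0,T_1\subset S(x_k,r_k)$ misses $Z$. Choosing that one gives a $\beta$-cut $W_k$ with
\[
W_k\cap Z=(W_{k-1}\cap Z)\setminus B(x_k,r_k).
\]
The balls cover $X$, so $W_N\cap Z=\emptyset$. This contradicts \eqref{meet}.

\smallskip
\emph{Step 2 (the Lemma for $\alpha$). The spheres about this point $x$ are long.}

Let $0<r<L/2$. By Step~1 and the first inequality in \eqref{coarea}, $|Z\cap B(x,r)|\ge2r$. Apply the Lemma to $Z$ and $B(x,r)$. Both resulting $\alpha$-cuts have length at least $m$, so
\[
m\le|Z|-|Z\cap B(x,r)|+|T_i|\le m+\varepsilon-2r+|T_i|\qquad(i=0,1).
\]
Therefore $|S(x,r)|\ge|T_0|+|T_1|\ge4r-2\varepsilon$. By the second inequality in \eqref{coarea},
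\[
\Area(X)\ge\int_0^{L/2}(4r-2\varepsilon)\,dr=\tfrac12L^2-\varepsilon L .
\]
Let $\varepsilon\to0$.
\end{proof}

\section{Complements}

Nothing in this section is needed for the Theorem. It shows that the proof also gives the local estimate and the group-theoretic application in \cite{Bo}, and that it does not depend on smoothness.

\subsection*{Balls}
We used only one property of $L>0$: every loop on which $\alpha$ or $\beta$ is nonzero has length at least $L$. For any such $L$, Step~2 gives points $x_\varepsilon$ with $\Area B(x_\varepsilon,r)\ge2r^2-2\varepsilon r$ for all $0<r\le L/2$. Let $x$ be a limit point of the $x_\varepsilon$ as $\varepsilon\to0$. Since $B(x,r)\supset B\bigl(x_\varepsilon,r-d(x,x_\varepsilon)\bigr)$, we obtain
\begin{equation}\label{ball}
\Area B(x,r)\ge2r^2\qquad\text{for all }0<r\le L/2 .
\end{equation}

\subsection*{Groups}
Borghini's Theorem 1.2 says that $\Area(X)\ge\frac12\sys(X)^2$ whenever a subgroup $\Gamma\le\pi_1(X)$ has classes $\alpha,\beta\in H^1(\Gamma;\Z_2)$ with $\alpha\cup\beta\neq0$. As in \cite{Bo}, this follows from \eqref{ball} by the covering argument of \cite{KKSSW}.

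Let $\widehat X$ be the cover with fundamental group $\Gamma$. A $K(\Gamma,1)$ is obtained from $\widehat X$ by attaching cells of dimension at least $3$, so $H^2(\Gamma;\Z_2)$ injects into $H^2(\widehat X;\Z_2)$. Hence $\alpha\cup\beta$ is nonzero on some $2$-cycle, which lies in a finite connected subcomplex $Y\subset\widehat X$. Loops in $Y$ detected by $\alpha$ or $\beta$ project to non-contractible loops in $X$. So \eqref{ball} holds in $Y$, with its own path metric, for $L=\sys(X)$. The resulting open ball of radius $L/2$ projects injectively to $X$, because loops shorter than $L$ lift to loops. Thus $\Area(X)\ge L^2/2$.

\subsection*{Non-smooth metrics}
Let $\alpha\cup\beta\ne0$ on $X$, and let $d$ be any length metric inducing the topology of $X$. Then the two-dimensional Hausdorff measure satisfies $\mathcal H^2(X)\ge\frac\pi8\sys(X)^2$.

To see this, assume $\mathcal H^2(X)<\infty$ and replace the second inequality in \eqref{coarea} by Eilenberg's inequality $\int^*|S(x,t)|\,dt\le\frac4\pi\mathcal H^2(X)$, where $\int^*$ is the upper integral \cite[2.10.25]{Fe2}. It shows that $X$ is covered by finitely many balls of radius less than $\sys(X)/2$ whose spheres have finite length. Apply the Lemma to these balls in turn, starting from the $\alpha$-cut $X$. The result is an $\alpha$-cut inside the union of the spheres, so $m<\infty$. The rest of the proof is unchanged.

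\end{document}
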